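\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Optimal Maximin Share Guarantees for Many Subadditive Agents\\
Who Distinguish Few Kinds of Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the fair division of indivisible goods among many agents with
subadditive valuations. No more than half of the maximin share (MMS) can be
guaranteed to such agents, and whether one half is always achievable is open;
the best known guarantee is $1/8$. We consider agents who each sort the goods
into at most $t$ kinds and care only about how many goods of each kind they
receive. Different agents may sort the goods in unrelated ways.

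We show that for every $t$, and every sufficiently large number of agents $n$,
a $1/2$-MMS allocation exists. The factor $1/2$ is optimal for every $n\geq 2$,
already for XOS valuations and $t=3$. If no single good is worth half of a
share, then $t$ can be as large as $\Omega(n/\log n)$. We also prove that the
recent $(1-o(1))$-MMS theorem for additive valuations fails for separable
concave valuations: with only three kinds of goods, no guarantee better than
$3/4+o(1)$ is possible.
\end{abstract}

\section{Introduction}
When indivisible goods are divided among $n$ agents, it may be impossible to
give everyone a $1/n$ fraction of her total value. The standard substitute is
the \emph{maximin share} (MMS) of Budish~\cite{budish}: the value that an agent
secures by splitting the goods into $n$ bundles and keeping the worst one. Even
this share cannot always be granted~\cite{kpw}. One therefore looks for an
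\emph{$\alpha$-MMS allocation}, which gives every agent an $\alpha$ fraction of
her share, with $\alpha$ as large as possible.

For subadditive valuations, i.e., valuations without complementarities,
\cite{ghssy} show that $\alpha$ cannot exceed $1/2$. This holds even in the
subclass of XOS valuations. Constant guarantees for subadditive agents were
obtained only recently: $1/9$ in~\cite{nps} and $1/8$ in~\cite{const}. For XOS
agents the best guarantee is $5/16$~\cite{ls}. Whether $1/2$ is achievable
remains open for both classes.

For additive valuations, on the other hand, a large population removes almost
all of the loss. Two recent works~\cite{fg,llt} prove that the best $\alpha$
tends to one as $n$ grows. This raises two questions. Does a large population
allow the optimal factor $1/2$ for subadditive agents? And how far beyond
additive valuations does the factor $1-o(1)$ extend?

We study these questions for agents who distinguish a limited number of
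\emph{kinds} of goods. For instance, one employee may classify shifts by their
location and another by their time of day. Each of them is indifferent between
shifts that she puts in the same class, but may value combinations of classes
in an arbitrary subadditive way. Every symmetric valuation has one kind, and an
XOS valuation with $k$ clauses, each using at most $\ell$ item values, has at
most $\ell^k$ kinds. Since the classifications are personal, an instance need
not contain even two goods that all the agents regard as equivalent.

\medskip\noindent
{\bf Our Results and Techniques:}
We determine the optimal guarantee in this model. For every $t$ there is an
$n_0(t)$ such that any $n\geq n_0(t)$ subadditive agents, each with at most $t$
kinds, admit a $1/2$-MMS allocation (Theorem~\ref{thm:main}). There is no
restriction on the number of goods or on their values. If every good is worth
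less than half of the share, then the conclusion holds whenever
$t\leq 10^{-5}n/\ln n$ (Theorem~\ref{thm:small}).

On the negative side, we give instances with three kinds, common to all the
agents, for every $n\geq 2$ (Theorem~\ref{thm:neg}). They limit the guarantee
to $1/2$ for XOS valuations, so Theorem~\ref{thm:main} is tight. They also
limit it to $2/3+o(1)$ for coverage valuations, and to $3/4+o(1)$ for separable
piecewise-linear concave (SPLC) valuations. Thus, diminishing returns for
copies of a good already invalidate the theorem of~\cite{fg,llt}.

The positive results replace a bundle by a fractional \emph{claim} that is
spread over each of the agent's kinds. When no good is very valuable, every
agent can give up a third of an MMS bundle, and this slack makes random claims
compatible. Very valuable goods are usually removed, one at a time, together
with an agent who wants them. This step is harmful here, since it can leave a
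small instance, for which the problem is open. We instead keep many candidates
for the last few bundles, and use Ramsey's theorem to select candidates whose
kinds overlap in a regular pattern. A second-moment bound then verifies Hall's
condition for them.

Our results do not settle the case of unrestricted subadditive valuations, and
the threshold $n_0(t)$ that we obtain is very large. We also do not know
whether the bounds $2/3$ and $3/4$ are tight.

\subsection{Additional Related Work}
The factor $1/2$ was known for at most four subadditive agents and for two
distinct subadditive valuations~\cite{ccms}, for goods that are each relevant
to two agents~\cite{cm,feige}, for hereditary set systems~\cite{hummel}, and
for SPLC valuations~\cite{ckkm}. For the valuations considered here, we are not
aware of an earlier guarantee beyond the general ones quoted above.

The works closest to ours in approach concern large additive instances.
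\cite{eg2} give every agent her share with respect to
$n+O(\sqrt{n\log n})$ bundles. \cite{fg,llt} round fractional assignments of
bundles, and finish the allocation with the help of a large group of similar
agents. We follow the same broad plan. However, their proofs rely on the
reduction to instances in which all the agents rank the goods identically, and
that reduction is not available for subadditive valuations.

For submodular valuations, $10/27$ is achievable~\cite{buf}. An upper bound of
$2/3$ is known for two agents~\cite{kkm}, and one of $3/4$ for arbitrarily many
agents~\cite{ghssy}. For SPLC valuations, the upper bounds known to us are
inherited from the additive case: $20/21$ for four agents, and
$1-\Omega(1/\log^2 n)$ in general~\cite{eg1}.

\section{Notations and Preliminaries}\label{sec:pre}
There are $n$ agents, $[n]=\{1,\ldots,n\}$, and a finite set $M$ of goods.
Agent $i$ has a monotone valuation $v_i:2^M\to\mathbb{R}_+$, with
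$v_i(\emptyset)=0$, that is \emph{subadditive}:
$v_i(S\cup T)\leq v_i(S)+v_i(T)$. Her maximin share $\mu_i$ is the maximum of
$\min_s v_i(B^s)$ over all partitions $(B^1,\ldots,B^n)$ of $M$. Since
valuations are monotone, it suffices to construct disjoint bundles; leftover
goods can be assigned arbitrarily.

Agent $i$ has \emph{at most $t$ kinds} if $M$ can be partitioned into at most
$t$ nonempty sets, her kinds, such that $v_i(S)=v_i(T)$ whenever
$|S\cap K|=|T\cap K|$ for each kind $K$. This property is preserved if we
refine the partition, or restrict it to a subset of the goods. In particular,
\emph{splitting the kinds by} a set $H$, i.e., replacing $K$ with $K\cap H$ and
$K\setminus H$, yields at most $2t$ kinds.

In the positive results we assume that $\mu_i=1$ for every $i$. Indeed, if all
the shares are zero then there is nothing to prove. Otherwise, we replace each
valuation whose share is zero by a copy of one whose share is positive, and
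rescale. We use the following terms.
\begin{itemize}
\item A \emph{unit} of agent $i$ is a set $B$ with $v_i(B)\geq 1$. Every agent
has $n$ disjoint units, which we fix.
\item A bundle $S$ is \emph{acceptable} to $i$ if $v_i(S)\geq 1/2$.
\item A good $j$ is \emph{large} for $i$ if $\{j\}$ is acceptable to $i$. Note
that either all or none of the goods in a kind of $i$ are large for her.
\end{itemize}

A \emph{claim} of agent $i$ consists of an acceptable bundle $S_i$ and a vector
$y_i\in\mathbb{R}_+^M$ such that $\sum_{j\in K}y_{ij}\geq |S_i\cap K|$ for each
of her kinds $K$. Given claims of several agents, the \emph{load} of good $j$
is $\sum_i y_{ij}$. The next lemma shows that it is enough to find claims with
small loads.

\begin{lemma}\label{lem:hall}
Suppose that some agents have claims $(S_i,y_i)$ under which every load is at
most one. Then they have disjoint acceptable bundles $S_i'$ such that $S_i'$
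lies in the support of $y_i$, and $|S_i'\cap K|=|S_i\cap K|$ for each kind $K$
of $i$.
\end{lemma}
\begin{proof}
For each agent $i$ and each of her kinds $K$, create $|S_i\cap K|$ vertices,
and join them to the goods of $K$ in the support of $y_i$. Dividing $y_i$ on
$K$ equally among these vertices gives each of them weight at least one, and
gives each good weight at most one. Hence Hall's condition holds, and some
matching covers all the new vertices. Let $S_i'$ be the set of goods matched to
the vertices of $i$. It has the same counts as $S_i$, and so the same value.
\end{proof}

The slack in our constructions comes from the following elementary fact.

\begin{lemma}\label{lem:thirds}
If a unit $B$ of agent $i$ contains no good that is large for her, then there
is a distribution over acceptable subsets of $B$ in which every good appears
with probability at most $2/3$.
\end{lemma}
\begin{proof}
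Order the goods of $B$. Let $B_1$ be the longest prefix that is not acceptable,
let $B_2$ consist of the next good, and let $B_3$ be the rest. Then
$B\setminus B_3$ is acceptable by the choice of $B_1$. Both $v_i(B_1)$ and
$v_i(B_2)$ are below $1/2$, so $B\setminus B_1$ and $B\setminus B_2$ are
acceptable by subadditivity. Choose one of these three sets uniformly.
\end{proof}

\section{Instances without Large Goods}\label{sec:small}
This section considers instances in which no good is large for any agent. In
this case the number of kinds can be nearly linear in the number of agents.

\begin{theorem}\label{thm:small}
Consider $n\geq 2$ subadditive agents, each with at most
$t\leq 10^{-5}n/\ln n$ kinds. If $v_i(\{j\})<\mu_i/2$ for every agent $i$ and
every good $j$, then there is a $1/2$-MMS allocation.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:small}}
We convert distributions over bundles into claims at a small cost in the load.
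The conversion is stated in the generality required in
Section~\ref{sec:general}.

\begin{lemma}\label{lem:round}
Consider $k$ agents, each with at most $t$ kinds. Suppose that agent $i$ has a
distribution over acceptable bundles in which good $j$ appears with probability
at most $p_{ij}$. Assume that $p_{ij}$ is constant on each kind of $i$, that
$p_{ij}\leq p$, and that $\sum_i p_{ij}\leq\lambda\leq 1$ for every $j$. If
$0<\zeta\leq 1/8$ and
\begin{equation}\label{eq:cond}
3tp\,\ln(kt/\zeta)<\zeta^3,
\end{equation}
then the agents have claims under which every load is at most $\lambda+6\zeta$.
\end{lemma}

The proof appears in Section~\ref{sec:round}. To derive the theorem, let each
agent pick one of her $n$ units uniformly, and apply Lemma~\ref{lem:thirds} to
it. We can take $p_{ij}=p=2/(3n)$, $\lambda=2/3$ and $\zeta=1/18$. The
assumption $1\leq t\leq 10^{-5}n/\ln n$ implies $n\geq 18$ and $t\leq n$, so
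$\ln(18nt)\leq 3\ln n$. Hence the left side of \eqref{eq:cond} is at most
$6\cdot 10^{-5}<18^{-3}$. Lemma~\ref{lem:round} gives loads of at most one, and
Lemma~\ref{lem:hall} completes the proof. \qed

\subsubsection{Proof of Lemma \ref{lem:round}}\label{sec:round}
Put $\eta=tp/\zeta$. If $S$ is drawn from the distribution of agent $i$, then
\[
\EE\sum_K \frac{|S\cap K|}{|K|}\leq tp,
\]
where the sum is over her kinds. By Markov's inequality, with probability at
least $1-\zeta$ we have $|S\cap K|\leq\eta|K|$ for all of her kinds. Condition
her distribution on this event, and draw $S_i$ from the conditioned
distribution, independently for different agents.

Write $K_i(j)$ for the kind of $i$ that contains $j$, and set
\[
z_{ij}=\frac{|S_i\cap K_i(j)|}{|K_i(j)|},\qquad \ell_j=\sum_i z_{ij}.
\]
Since $p_{ij}$ is constant on $K_i(j)$, we have
$\EE z_{ij}\leq p_{ij}/(1-\zeta)$. Therefore
$\EE \ell_j\leq\lambda+2\zeta\leq 5/4$. Call $j$ \emph{crowded} if
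$\ell_j>\lambda+3\zeta$. The summands of $\ell_j$ are independent and lie in
$[0,\eta]$, so Bernstein's inequality gives
\[
\Pr[j\text{ is crowded}]
\leq\exp\left(-\frac{\zeta^2}{2\eta\,\EE \ell_j+2\eta\zeta/3}\right)
\leq\exp\left(-\frac{\zeta^3}{3tp}\right)<\frac{\zeta}{kt}.
\]
By Markov's inequality, the probability that more than a $\zeta$ fraction of a
given kind is crowded is less than $1/(kt)$. There are at most $kt$ kinds in
total, so we can fix an outcome in which this happens to none of them.

For each kind $K$ of agent $i$, let $y_i$ spread the amount $|S_i\cap K|$
evenly over the goods of $K$ that are not crowded. Then $(S_i,y_i)$ is a claim,
and $y_{ij}\leq z_{ij}/(1-\zeta)$. Crowded goods have load zero. Every other
good has load at most $(\lambda+3\zeta)/(1-\zeta)\leq\lambda+6\zeta$. \qed

\section{General Instances}\label{sec:general}
We now allow goods of arbitrary value. We first establish the guarantee of one
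half, and then show that it cannot be improved.

\subsection{Half of the Maximin Share for Many Agents}

\begin{theorem}\label{thm:main}
For every $t$ there is an $n_0(t)$ such that every instance with
$n\geq n_0(t)$ subadditive agents, each with at most $t$ kinds, has a
$1/2$-MMS allocation.
\end{theorem}

\noindent
\emph{Proof outline of Theorem \ref{thm:main}.}
Lemma~\ref{lem:thirds} creates slack on every good, except those that are large
for almost all the agents. If there are few such goods, then we shift some
slack onto them and apply Lemma~\ref{lem:round}. Otherwise, we set aside about
$n/2$ of them. These goods can later serve almost any half of the agents, so we
are free to choose which agents are served from the other goods. The following
lemma makes use of this freedom. It is proved in Section~\ref{sec:pool}.

\begin{lemma}\label{lem:pool}
For every $t$ there are $\kappa\in(0,1/6]$ and integers $N,C$ with the
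following property. Let $r\geq 1$, and consider a set of goods $M'$ and at
least $\max\{r,N\}$ agents. Suppose that each agent has at most $t$ kinds, has
$r$ disjoint units in $M'$, and has no large good in $M'$. Then some $r$ of the
agents have claims supported on $M'$ under which every load is at most one, and
all but at most $C$ goods have load at most $1-\kappa$.
\end{lemma}

\subsubsection{Proof of Theorem \ref{thm:main}}
Take $\kappa,N,C$ from Lemma~\ref{lem:pool}, and put $\delta=\kappa/200$. We
assume that $n$ is large in terms of $t$ and these constants. Both applications
of Lemma~\ref{lem:round} below have $k\leq n$, $p\leq 5/n$, at most $2t$ kinds,
and a value of $\zeta$ that depends only on $t$. Hence \eqref{eq:cond} holds in
both.

Let $q_j$ be the fraction of the agents for whom good $j$ is large. Call $j$
\emph{popular} if $q_j>1-\delta$.

\medskip\noindent
{\bf Case 1: at most $n/2$ goods are popular.}
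Let $H$ be the set of popular goods, and split all the kinds by $H$. Fix an
agent $i$. In each of her units that contains a good that is large for her,
mark one such good. Let $h\leq n/2$ be the number of her units whose marked
good is in $H$. Give each of these units probability $(1-\delta/6)/n$, and
divide the remaining probability equally among the other units. Each of the
latter receives
\[
\frac1n\left(1+\frac{h\delta}{6(n-h)}\right)\leq\frac{1+\delta/6}{n}.
\]
The agent draws a unit. If it has a marked good then she takes that good alone,
and otherwise she applies Lemma~\ref{lem:thirds}. For this distribution we can
take
\[
n\,p_{ij}=
\begin{cases}
1-\delta/6 & \text{if $j$ is large for $i$ and $j\in H$},\\
1+\delta/6 & \text{if $j$ is large for $i$ and $j\notin H$},\\
\frac23(1+\delta/6) & \text{if $j$ is not large for $i$}.
\end{cases}
\]
These numbers are constant on the split kinds. If $j\in H$, then every $p_{ij}$
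is at most $(1-\delta/6)/n$. If $j\notin H$, then
\[
\sum_i p_{ij}=(1+\delta/6)\left(\frac23+\frac{q_j}{3}\right)
\leq(1+\delta/6)(1-\delta/3)\leq 1-\delta/6 .
\]
Lemma~\ref{lem:round}, with $\lambda=1-\delta/6$ and $\zeta=\delta/36$, and
Lemma~\ref{lem:hall} now give every agent an acceptable bundle.

\medskip\noindent
{\bf Case 2: more than $n/2$ goods are popular.}
Let $H$ be a set of $\lceil n/2\rceil$ popular goods, and put $d=n-|H|$. Call
an agent \emph{atypical} if more than $n/10$ goods of $H$ are not large for
her, and \emph{typical} otherwise. Each good of $H$ fails to be large for fewer
than $\delta n$ agents. Hence the set $W$ of atypical agents satisfies
$|W|\leq 10\delta n$. We serve the agents in three steps.

\smallskip
\emph{Step 1: $d$ typical agents are served outside $H$.}
Every agent has $d$ units disjoint from $H$. Start with $r=d$ and
$Z=\emptyset$. As long as $r>0$ and some unserved typical agent has a large
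good outside $H\cup Z$, give her that good, add it to $Z$, and decrease $r$ by
one. This is the usual single-good reduction; see, e.g., \cite{amns,ghssy}. A
good meets at most one unit of each agent, so every agent retains $r$ units in
$M'=M\setminus(H\cup Z)$.

When the process stops, the number of unserved typical agents is
\[
n-|W|-(d-r)=|H|-|W|+r\geq\max\{r,N\}.
\]
If $r>0$, then none of them has a large good in $M'$. We restrict their kinds
to $M'$, and apply Lemma~\ref{lem:pool} to obtain claims for $r$ of them. Let
$Z'$ be the set of goods whose load exceeds $1-\kappa$, so $|Z'|\leq C$. If
$r=0$, put $Z'=\emptyset$.

\smallskip
\emph{Step 2: each atypical agent uses at most one good of $H$.}
Among the $n$ units of an atypical agent, at most $d+C$ meet $Z\cup Z'$, and at
most $|H|/2$ contain two or more goods of $H$. This leaves at least
$|H|/2-C\geq n/5$ units. Let her choose one of them uniformly.

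Restrict the kinds of the atypical agents to $M\setminus(Z\cup Z')$, and split
them by $H$. Apply Lemma~\ref{lem:round} to these agents and goods, with
$p_{ij}=5/n$, $\lambda=50\delta=\kappa/4$ and $\zeta=\kappa/8$. We obtain
claims that avoid $Z\cup Z'$ and put load at most $\kappa$ on every other good.
Together with the claims of Step~1, every load is at most one.

Lemma~\ref{lem:hall} turns all these claims into disjoint acceptable bundles
that avoid $Z$. The bundles from Step~1 lie in $M'$. The bundle of an atypical
agent contains at most one good of $H$, because her counts in the split kinds
are preserved.

\smallskip
\emph{Step 3: the remaining agents are matched into $H$.}
Exactly $h=|H|-|W|\geq 2n/5$ agents remain, and all of them are typical. At
least $h$ goods of $H$ are still free; keep exactly $h$ of them. Join an agent
to a good if it is large for her. In this bipartite graph, each agent has at
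most $n/10\leq h/2$ non-neighbors, and each good has fewer than
$\delta n\leq h/2$ non-neighbors. Thus every degree is at least $h/2$, and by
Hall's theorem there is a perfect matching. It serves all the remaining agents.
\qed

\subsubsection{Proof of Lemma \ref{lem:pool}}\label{sec:pool}
Throughout this proof, kinds are restricted to $M'$. Choose $r_0=r_0(t)$ such
that \eqref{eq:cond} holds with $k=r$, $p=2/(3r)$ and $\zeta=1/36$ for every
$r\geq r_0$. For such an $r$, take any $r$ agents, and let each choose a
uniform unit and apply Lemma~\ref{lem:thirds}. Lemma~\ref{lem:round} then gives
claims with loads of at most $5/6$.

It remains to treat each fixed $r<r_0$. We prove the statement with $1/(8r)$ in
place of $\kappa$, and with $N$ and $C$ depending on $r$ and $t$. The lemma
follows by taking $\kappa=1/(8r_0)$ and the largest of these finitely many
values of $N$ and $C$.

Let $\eta>0$ be sufficiently small in terms of $r$ and $t$, and put
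$q=\lceil 1/\eta\rceil\geq r$. The constants hidden by $O(\cdot)$ depend only
on $r$ and $t$. Denote the units of agent $i$ by $B_i^1,\ldots,B_i^r$.

\medskip\noindent
{\bf Selecting the agents.}
Put $L_h=(16r^2t)^h$. An agent has at most $t$ kinds, so for some
$h\in\{0,\ldots,t\}$ none of her kinds has size in $(L_h,L_{h+1}]$. Call her
kinds of size at most $L_h$ \emph{scarce}, and the others \emph{abundant}. Let
$Y_i$ be the union of the scarce kinds of $i$, and let
$K_{i,1},K_{i,2},\ldots$ be her abundant kinds. Define
\[
\phi_{i,a}^s=\frac{|B_i^s\cap K_{i,a}|}{|K_{i,a}|},\qquad
e_{i,a}=\frac{1_{K_{i,a}}}{\sqrt{|K_{i,a}|}}\in\mathbb{R}^{M'} .
\]
Note that $\sum_s\phi_{i,a}^s\leq 1$ and $\|e_{i,a}\|_2=1$. If $N$ is large
enough, then there are $2q$ agents, which we number $1,\ldots,2q$, with the
following properties.
\begin{enumerate}
\item They have the same $h$ and the same number $t'$ of abundant kinds.
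Moreover, $|\phi_{i,a}^s-\phi_{l,a}^s|\leq\eta$ for all $i,l,a,s$.
\item There is a set $Y$ with $Y_i\cap Y_l=Y$ for all $i\neq l$, and for each
$s$ the set $B_i^s\cap Y$ does not depend on $i$.
\item Every index $a\in[t']$ is either \emph{stable}, meaning that the sizes
$|K_{i,a}|$ are within a factor $1+\eta$ of each other, or \emph{spread},
meaning that any two of them differ by a factor of at least $\eta^{-2}$.
\item There are numbers $g_{ab}\in[0,1]$ such that
$|\ip{e_{i,a}}{e_{l,b}}-g_{ab}|\leq\eta$ for all $i<l$ and all $a,b$.
\end{enumerate}
Each property is inherited by subsets of agents, so we can impose them one
after another. Property~1 follows from the pigeonhole principle. For
property~2, apply the sunflower lemma~\cite{er}: every sufficiently long list
of sets of bounded size has a sublist, of any prescribed length, whose pairwise
intersections are all equal. Here $|Y_i|\leq tL_t$, and a further pigeonhole
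step fixes the sets $B_i^s\cap Y$. For property~3, group the sizes into the
intervals $[(1+\eta)^z,(1+\eta)^{z+1})$. Either one interval contains many
sizes, or many intervals are occupied and we keep well-separated ones.
Property~4 follows from Ramsey's theorem, if we color the pair $i<l$ by its
matrix of inner products, rounded down to multiples of $\eta$.

Let $\bar e_a$ be the average of $e_{i,a}$ over the first $q$ agents, and let
$\bar e'_a$ be the average over the last $q$. By property~4, both
$\|\bar e_a\|_2^2$ and $\|\bar e'_a\|_2^2$ are at most $g_{aa}+2\eta$, and
$\ip{\bar e_a}{\bar e'_b}\geq g_{ab}-\eta$. Hence
$\|\bar e_a-\bar e'_a\|_2^2\leq 6\eta$, and for $i<l$ we get
\[
\ip{e_{i,a}}{e_{l,b}}\leq\ip{\bar e_a}{\bar e'_b}+2\eta
\leq\ip{\bar e_a}{\bar e_b}+O(\sqrt\eta).
\]
The last expression is symmetric in $a$ and $b$, so it is an upper bound for
$i>l$ as well. If $a$ is spread, then $\ip{e_{i,a}}{e_{l,a}}\leq\eta$ for
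$i\neq l$, and so $\|\bar e_a\|_2^2\leq 2\eta$. Set $u_a=\bar e_a$ for stable
$a$, and $u_a=0$ for spread $a$. We conclude that
\begin{equation}\label{eq:gram}
\ip{e_{i,a}}{e_{l,b}}\leq\ip{u_a}{u_b}+O(\sqrt\eta)
\qquad\text{for all $i\neq l$ and all $a,b$}.
\end{equation}

\medskip\noindent
{\bf The bundles.}
We serve agents $1,\ldots,r$, and agent $s$ uses her $s$th unit $B_s^s$. Put
$x_{s,a}=|B_s^s\cap K_{s,a}|$. Her bundle $S_s$ consists of $B_s^s\cap Y_s$
together with $\lceil x_{s,a}/2\rceil$ goods of $B_s^s\cap K_{s,a}$ for each
$a$. The unit $B_s^s$ is the union of two bundles with these counts. The two
have equal value, so $S_s$ is acceptable by subadditivity.

Agent $s$ claims the goods of $B_s^s\cap Y_s$ in full. By property~2, these
sets are pairwise disjoint. They lie in $Z'=Y_1\cup\cdots\cup Y_r$, which has
at most $rtL_h$ goods, so we can take $C=rtL_t$. It remains to meet each demand
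$\lceil x_{s,a}/2\rceil$ fractionally from $K_{s,a}\setminus Z'$, with load at
most $1-1/(8r)$ on each good. By the max-flow min-cut theorem, this is possible
if every nonempty $I\subseteq[r]\times[t']$ satisfies
\begin{equation}\label{eq:cut}
\sum_{(s,a)\in I}\left\lceil \frac{x_{s,a}}{2}\right\rceil
\leq\left(1-\frac1{8r}\right)|U\setminus Z'|,
\qquad\text{where } U=\bigcup_{(s,a)\in I}K_{s,a}.
\end{equation}

\medskip\noindent
{\bf Verifying \eqref{eq:cut}.}
Fix $I$, and write $X=\sum_{(s,a)\in I}x_{s,a}$ and
$c_{s,a}=\phi_{s,a}^s\sqrt{|K_{s,a}|}$. Define the nonnegative vectors
\[
F_s=\sum_{a:(s,a)\in I}c_{s,a}\,e_{s,a},\qquad
G_s=\sum_{a:(s,a)\in I}c_{s,a}\,u_a,\qquad
F=\sum_sF_s,\qquad G=\sum_sG_s .
\]
The vector $F$ is supported on $U$, and $\|F\|_1=X$. The entries of each $F_s$
lie in $[0,1]$, so $\sum_s\|F_s\|_2^2\leq X$. Also, $c_{s,a}^2\leq x_{s,a}$
implies $(\sum_I c_{s,a})^2\leq rtX$. Thus \eqref{eq:gram} gives
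\begin{equation}\label{eq:second}
\|F\|_2^2\leq X+\sum_{s\neq s'}\ip{G_s}{G_{s'}}+O(\sqrt\eta)X
\leq X+\left(1-\frac1r\right)\|G\|_2^2+O(\sqrt\eta)X,
\end{equation}
where the second inequality uses $\sum_s\|G_s\|_2^2\geq\|G\|_2^2/r$.

To bound $G$, let $P_a=\frac1q\sum_{i\leq q}1_{K_{i,a}}$. The kinds of an agent
are disjoint, so $\sum_aP_a\leq 1$ in every coordinate. For stable $a$,
property~3 gives
\[
c_{s,a}u_a\leq(1+\eta)\,\phi_{s,a}^s\,P_a
\qquad\text{and}\qquad
\|c_{s,a}u_a\|_1\leq(1+\eta)\,x_{s,a},
\]
and for spread $a$ these inequalities are trivial. By property~1,
$\sum_s\phi_{s,a}^s\leq\sum_s\phi_{1,a}^s+r\eta\leq 1+r\eta$. Therefore
$\|G\|_\infty\leq 1+O(\eta)$ and $\|G\|_1\leq(1+\eta)X$, which implies
$\|G\|_2^2\leq(1+O(\eta))X$.

For small $\eta$, \eqref{eq:second} now yields
$\|F\|_2^2\leq(2-\frac1{2r})X$. By the Cauchy--Schwarz inequality
$X^2\leq|U|\,\|F\|_2^2$, and so $X\leq(2-\frac1{2r})|U|$. Finally, $U$ contains
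an abundant kind, and hence $|U|/(8r)>2rtL_h\geq|Z'|+rt/2$. Combining these
bounds,
\[
\sum_{(s,a)\in I}\left\lceil \frac{x_{s,a}}{2}\right\rceil
\leq\frac X2+\frac{rt}2
\leq\left(1-\frac1{4r}\right)|U|+\frac{rt}2
\leq\left(1-\frac1{8r}\right)|U|-|Z'| .
\]
This implies \eqref{eq:cut}, and the lemma follows. \qed

\subsection{Limits on the Guarantee for Many Agents}
A valuation is \emph{XOS} if it is a maximum of nonnegative additive functions.
It is a \emph{coverage} valuation if each good corresponds to a subset of a
weighted universe, and a bundle is worth the weight that it covers. It is
\emph{SPLC} if the goods are copies of several types, and the value is a sum,
over the types, of nondecreasing concave functions of the number of copies
received.

The first part of the next theorem shows that Theorem~\ref{thm:main} is tight.
It is a version of the upper bound of~\cite{ghssy} that uses only three kinds.
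The other two parts have a different source: some agent must do without a
universally desired good, and compensating her uses up goods that half of the
population needs.

\begin{theorem}\label{thm:neg}
Let $n\geq 2$ and $\varepsilon=1/\sqrt{n-1}$. There are instances with $n$
agents, two distinct valuations, and at most three kinds that are common to all
the agents, in which every allocation gives some agent at most
\begin{itemize}
\item[(a)] $1/2$ of her maximin share, with XOS valuations;
\item[(b)] $2/3+\varepsilon$ of her maximin share, with coverage valuations;
\item[(c)] $3/4+\varepsilon$ of her maximin share, with SPLC valuations.
\end{itemize}
\end{theorem}

\begin{proof}
For (a), take $2n$ goods. The kinds have sizes $n,n$ if $n$ is even, and
$n-1,n-1,2$ if $n$ is odd, so all the sizes are even. Each agent has a family
of desired pairs, and values $S$ at $\max_P|S\cap P|/2$, where $P$ ranges over
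her family. Agent $1$ desires the pairs of goods of different kinds. All the
other agents desire the pairs of goods of the same kind. Both families contain
a partition of the goods, so every share equals one. If everyone receives more
than $1/2$, then every bundle is exactly a desired pair. But the pair of agent
$1$ leaves an odd number of goods in two of the kinds, so the others cannot all
be served.

For (b) and (c), put $m=n-1$, and take three kinds $A,B_1,B_2$ with $m$ goods
each. Divide the agents into groups $1$ and $2$, each of size at least
$\lfloor n/2\rfloor\geq m/2$. For an agent of group $g$ and a bundle $S$, let
$a,b\in\{0,1\}$ indicate whether $S$ meets $A$ and $B_g$, respectively, and let
$x=|S\cap B_{3-g}|/m$. Her value is
\[
\text{(b)}\quad \frac{2a+b}{3}+\left(1-\frac{2a+b}{3}\right)x,
\qquad\qquad
\text{(c)}\quad \frac{3a+b}{4}+x .
\]
The second valuation is SPLC. The first is a coverage valuation on a uniformly
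weighted $3\times m$ grid: a good of $A$ covers the first two rows, a good of
$B_g$ covers the third row, and the goods of $B_{3-g}$ cover distinct columns.
In both cases the share is at least one, since the agent can form $m$ pairs
from $A\cup B_g$ and use $B_{3-g}$ as the last bundle.

Let $\rho=2/3$ in (b) and $\rho=3/4$ in (c), and suppose that every agent
receives value greater than $\rho+\varepsilon$. Some agent receives no good of
$A$; by symmetry, assume that she is in group $1$. Her value is at most
$\frac13+\frac23x$ in (b), and at most $\frac14+x$ in (c). In either case
$x>\frac12+\varepsilon$, so fewer than $m/2-\varepsilon m$ goods of $B_2$ are
left for the others.

Consequently, more than $\varepsilon m$ agents of group $2$ receive no good of
$B_2$. Such an agent values her bundle $S$ at no more than
$\rho+|S\cap B_1|/m$, so she holds more than $\varepsilon m$ goods of $B_1$.
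Together these agents hold more than $\varepsilon^2m^2=m$ goods of $B_1$, which
is a contradiction.
\end{proof}

\end{document}
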